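\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KL}{D_{\textnormal{KL}}}
\newcommand{\VKL}{V_{\textnormal{KL}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\occ}{\mathsf{T}^{\textnormal{occ}}_n}
\newcommand{\lsim}{\preccurlyeq}
\newcommand{\gsim}{\succcurlyeq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the Optimal Type-II Error of Universal\\ Hypothesis Tests for Alphabets of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
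Suppose that a test observes $n$ independent symbols from an alphabet of size $k$ and knows the null hypothesis $P$, but not the alternative $Q$. For fixed $k$, the Hoeffding test attains the Neyman-Pearson error exponent, with a second-order term that deteriorates as $k$ increases. This work determines what can be achieved when no relation between $n$ and $k$ is imposed. For uniform $P$ and a fixed type-I error, the smallest type-II error of a test that ignores the labels of the symbols is shown to be $\exp\{-\cE+\tilde O(\sqrt{1+\cE})\}$, even if the test is designed for $Q$. Here, $\cE$ is the value of an entropic transport problem between a Poisson distribution and the likelihood ratios of $Q$, and $\tilde O$ hides only logarithmic factors. One explicit test, which examines the histogram of the symbol counts, attains this error for all $Q$ simultaneously. For an arbitrary $P$, the same test is shown to match, with a factor $1+\delta$ more observations, every test that knows the likelihood ratios up to rearrangements among symbols of nearly equal probability. It follows that the Hoeffding test is not first-order optimal when $k$ is proportional to $n$, and not second-order optimal when $k$ is sublinear but more than polylogarithmic in $n$. In the latter case, the optimal second-order term is found explicitly.
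\end{abstract}

\section{Introduction}
Let $Z^n$ be a sequence of independent and identically distributed (i.i.d.) random variables on an alphabet of size $k$. We wish to decide whether their distribution is a known $P$ or an unknown $Q$. The \emph{Hoeffding test} \cite{H65} decides for $P$ when the Kullback-Leibler (KL) divergence between the type of $Z^n$ and $P$ is small. Harsha, Ravi, and Koch \cite{HRK} proved that, for fixed $k$ and a type-I error of at most $\epsilon$, its best type-II error $\beta_n$ satisfies
\begin{equation}\label{eq:HRK}
-\ln\beta_n=n\KL(P\|Q)-\sqrt{n\VKL(P\|Q)\,\mathsf{Q}^{-1}_{\chi^2_{k-1}}(\epsilon)}+O(\ln n).
\end{equation}
Here, $\VKL(P\|Q)$ is the variance of $\ln(P_i/Q_i)$ under $P$, and $\mathsf{Q}^{-1}_{\chi^2_{k-1}}$ is the inverse tail probability of the chi-square distribution with $k-1$ degrees of freedom. They obtained the same first two terms when the KL divergence is replaced by any smooth $f$-divergence with $f''(1)>0$.

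Since $\mathsf{Q}^{-1}_{\chi^2_{k-1}}(\epsilon)\approx k$ for large $k$, the second term in \eqref{eq:HRK} is roughly $\sqrt{nk\VKL(P\|Q)}$, and it is as large as the first when $k$ is of order $n$. This poor dependence on the alphabet size is a central concern of \cite{HRK} and of the earlier work \cite{UHMSV}. It raises three questions. How much of the loss is unavoidable? Is there still one test that is optimal against every alternative? And can the loss be reduced by adapting the divergence to the alternative, as proposed in \cite{HRK}?

To answer them, one needs an attainable benchmark. Suppose for now that $P$ is uniform. A test with no prior information about $Q$ has no reason to prefer one symbol to another, and indeed every $f$-divergence test is unchanged when the symbols are relabeled. We therefore compare with the best label-invariant test \emph{designed for $Q$}. Equivalently, we compare with the minimax test of an oracle that knows $Q$ up to a relabeling. For fixed $k$, this oracle has the Neyman-Pearson exponent, and Hoeffding's theorem says that the oracle can be dispensed with.

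We show that the oracle can be dispensed with for every $k$, provided that the Hoeffding test is replaced by another test. Let $\pi_\lambda$ denote the Poisson distribution with mean $\lambda$, and set
\begin{equation}\label{eq:Eintro}
\cE=\min\Biggl\{\sum_{i=1}^k\KL(\nu_i\|\pi_{nQ_i})\colon \frac1k\sum_{i=1}^k\nu_i=\pi_{n/k}\Biggr\}
\end{equation}
where $\nu_1,\ldots,\nu_k$ are distributions on the nonnegative integers. Both the oracle and our test satisfy
\begin{equation}\label{eq:mainintro}
-\ln\beta_n=\cE+O\bigl(\ell^{C}\sqrt{1+\cE}\bigr)
\end{equation}
where the constants are absolute and $\ell$ is logarithmic in $n$, $1/\min_iQ_i$, and $1/(\epsilon(1-\epsilon))$. In particular, the alphabet size enters the remainder only through a logarithm. A version of this result holds for every $P$.

\subsection{Related Work}
For fixed alphabets, the second-order performance of universal tests was studied by Watanabe \cite{W18} and in \cite{HRK}, and two-sample versions are treated in \cite{HRK26,GCG26}. Unnikrishnan \emph{et al.} \cite{UHMSV} reduce the dependence on $k$ by restricting the class of alternatives.

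For growing alphabets, Holst \cite{Holst} and Quine and Robinson \cite{QR85} compared the efficiencies of particular statistics, and Barron \cite{Barron} determined when exponentially small errors are possible uniformly over separated alternatives. Huang and Meyn \cite{HM13} found the minimax error exponents, on the scale $n^2/k$, for uniform $P$, $n=o(k)$, and alternatives separated in total variation. Sample complexities for such alternatives are known up to constant factors \cite{Pan08,VV17,DGPP18}, and with sharp constants for small separations \cite{GP22,Kip23}. These optimality results concern the worst alternative in a prescribed class, or a prescribed family of statistics. Our result concerns each alternative separately, and all regimes at once.

The comparison with an oracle that lacks only the labels is taken from the work on competitive testing and estimation \cite{ADJOP11,OS15}. The tests of \cite{ADJOP11} pay for the number of possible count histograms, which can be $e^{\Theta(\sqrt n)}$. This is too much for \eqref{eq:mainintro}, where $\cE$ may be polylogarithmic in $n$.

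The minimization in \eqref{eq:Eintro} is a Schr\"odinger, or entropic transport, problem \cite{Leo14}. Formulas of this kind were found by Chen and Wang \cite{CW19} and by Marano and Willett \cite{MW19} as first-order exponents for detection from unlabeled observations on a fixed finite alphabet. When $n/k$ is constant and $kQ_i$ takes finitely many values, their results suggest \eqref{eq:Eintro}, with the symbol counts as the unlabeled observations. They do not give a remainder that is uniform in $n$, $k$, and $Q$, which is the main difficulty here.

Several ingredients of our proof have precedents. Bounding a permanent by matrix scaling and the van der Waerden inequality is due to Linial, Samorodnitsky, and Wigderson \cite{LSW00}; see \cite{ACSS21,HN24} for related uses of permanents in statistics. Our test is a variant of the Berk-Jones test \cite{BJ79}, applied to the counts. The slope estimate in Appendix~\ref{app:stab} is similar in spirit to the bounds on scores of mixtures in terms of Hellinger distances in \cite{JZ09}.

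\subsection{Contributions and Outline}
Our contributions are the following.
\begin{enumerate}
\item We introduce the \emph{occupancy test} and prove nonasymptotic achievability and converse bounds, valid for all $n$, $k$, $P$, and $Q$ of full support (Theorem~\ref{thm:main}).
\item For uniform $P$, these bounds give \eqref{eq:mainintro}. They also show that the oracle's performance is attained by an $f$-divergence test, with an explicit $f$ adapted to $Q$ (Corollary~\ref{cor:unif}).
\item We compare the occupancy test with tests based on a fixed divergence (Proposition~\ref{prop:regimes}). When $k$ is proportional to $n$, the Hoeffding test loses a constant fraction of the exponent. When $k=o(n)$ is more than polylogarithmic in $n$, the optimal second-order term is $-\sqrt{nk}\,\varrho(Q)$, where $\varrho(Q)<\sqrt{\VKL(P\|Q)}$ is the largest covariance between the log-likelihood ratio and a standard Normal random variable.
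\end{enumerate}
Section~\ref{sec:model} defines the benchmark and the test. Section~\ref{sec:results} states the results, and Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:concl} concludes. The main technical estimate and the proof of Proposition~\ref{prop:regimes} are given in the appendices.

\subsection{Notation}
We write $\mathbb{N}_0=\{0,1,\ldots\}$. An \emph{interval} is a finite or infinite set of consecutive elements of $\mathbb{N}_0$. For a signed measure $\nu$ and a function $\psi$ on $\mathbb{N}_0$, we write $\ip{\nu}{\psi}=\sum_x\nu(x)\psi(x)$ and $\nabla\psi(x)=\psi(x+1)-\psi(x)$. We further write $t^+=\max\{t,0\}$.

Let $h(r)=r\ln r-r+1$. We shall use the elementary inequalities
\begin{equation}\label{eq:elem}
(\sqrt r-1)^2\le h(r)\le C\bigl(1+(\ln r)^+\bigr)(\sqrt r-1)^2,\qquad |t|\le(2+|t|)\,|e^{t/2}-1|.
\end{equation}
If $X$ is Poisson or binomial with mean $\mu$, then the Chernoff bound and \eqref{eq:elem} give
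\begin{equation}\label{eq:chernoff}
\Pr\{\sqrt X-\sqrt\mu\ge t\}\le e^{-t^2},\qquad \Pr\{\sqrt X-\sqrt\mu\le -t\}\le e^{-t^2},\qquad t\ge0.
\end{equation}
The letters $C$ and $c$ denote positive constants whose values may change. They are absolute unless stated otherwise. With $\ell\ge2$ as defined in \eqref{eq:ell} below, $a\lsim b$ and $b\gsim a$ mean that $a\le\ell^Cb$.

\section{The Benchmark and the Occupancy Test}\label{sec:model}
\subsection{Problem Setting}
Let $P$ and $Q$ be distributions on $\{1,\ldots,k\}$, $k\ge2$, with smallest entries $P_{\min}>0$ and $Q_{\min}>0$. Tests may be randomized. For a test $\mathsf T$, the type-I error $\alpha(\mathsf T)$ is the probability of rejecting $P$ when the observations are i.i.d.\ according to $P$. The type-II error $\beta(\mathsf T,Q)$ is the probability of accepting $P$ when they are i.i.d.\ according to $Q$. We fix $0<\epsilon<1$ and set
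\begin{equation}\label{eq:ell}
\theta_i\triangleq\frac{Q_i}{P_i},\qquad
L\triangleq40+4\ln\frac{nk}{\epsilon(1-\epsilon)},\qquad
\ell\triangleq2+\ln\frac{n}{\epsilon(1-\epsilon)P_{\min}Q_{\min}}.
\end{equation}
Note that $L\le20\ell$ and $|\ln\theta_i|\le\ell$, and that $L$ does not depend on $Q$.

A general $P$ has no exact symmetries, so we use approximate ones.

\begin{definition}
Let $\delta\ge0$. A \emph{$\delta$-grouping} of $P$ is a partition of the alphabet into nonempty sets $\cG_1,\ldots,\cG_m$ such that $P_i\le(1+\delta)p_a$ for all $i\in\cG_a$, where $p_a\triangleq\min_{i\in\cG_a}P_i$. A \emph{rearrangement} of $Q$ is a distribution
\begin{equation}
Q^\sigma_i\triangleq\frac{P_i\theta_{\sigma(i)}}{\sum_jP_j\theta_{\sigma(j)}},\quad i=1,\ldots,k
\end{equation}
where $\sigma$ is a permutation that maps each $\cG_a$ to itself.
\end{definition}

The uniform distribution has a $0$-grouping with $m=1$, for which the rearrangements of $Q$ are its relabelings. For $0<\delta\le1$, slicing the values of $P$ geometrically shows that every $P$ has a $\delta$-grouping with
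\begin{equation}\label{eq:m}
m\le1+\frac2\delta\ln\frac1{P_{\min}}.
\end{equation}

\subsection{The Exponent}
\begin{definition}
For $\lambda>0$ and $\bm\theta=(\theta_1,\ldots,\theta_K)\in(0,\infty)^K$, let
\begin{equation}\label{eq:Edef}
\cE(\lambda,\bm\theta)\triangleq\min\Biggl\{\sum_{j=1}^K\KL(\nu_j\|\pi_{\lambda\theta_j})\colon\frac1K\sum_{j=1}^K\nu_j=\pi_\lambda\Biggr\}.
\end{equation}
For a given grouping, the \emph{occupancy exponent} of $Q$ is
\begin{equation}
\cE_n(Q)\triangleq\sum_{a=1}^m\cE\bigl(np_a,(\theta_i)_{i\in\cG_a}\bigr).
\end{equation}
\end{definition}

Lemma~\ref{lem:dual} below shows that the minimum is attained and that it equals the maximum of a concave function of $K$ variables. For uniform $P$, the exponent $\cE_n(Q)$ is \eqref{eq:Eintro}. The Neyman-Pearson exponent $n\KL(P\|Q)$ corresponds to the choice $\nu_j=\pi_\lambda$, in which every count imitates the null hypothesis. The constraint in \eqref{eq:Edef} asks only that the counts do so collectively.

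\subsection{The Occupancy Test}
\begin{definition}\label{def:typ}
Let $\cR_\lambda\triangleq\{x\in\mathbb N_0\colon|\sqrt x-\sqrt\lambda|\le\sqrt L\}$. A list $x_1,\ldots,x_K$, or its empirical distribution $\nu$, is \emph{$\lambda$-typical} if all $x_j$ lie in $\cR_\lambda$ and
\begin{equation}\label{eq:typ}
\bigl|\sqrt{K\nu(I)}-\sqrt{K\pi_\lambda(I)}\bigr|\le\sqrt L\quad\text{for every interval } I\subseteq\cR_\lambda.
\end{equation}
\end{definition}

The \emph{occupancy test} $\occ$ proceeds as follows:
\begin{center}
\begin{tabular}{ll}
Observe $Z^n$: & keep each occurrence of $i\in\cG_a$ independently with probability $p_a/P_i$;\\
& let $X_i$ be the number of occurrences of $i$ that are kept;\\
& accept $P$ if $(X_i)_{i\in\cG_a}$ is $np_a$-typical for every $a$, and reject it otherwise.
\end{tabular}
\end{center}
When $\delta=0$, all observations are kept and the test is deterministic. The Hoeffding test looks at the type of $Z^n$, whereas the occupancy test looks at the type of the counts.

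\section{Optimal Type-II Error for Arbitrary Alphabet Sizes}\label{sec:results}
\subsection{Achievability and Converse}
\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $n\ge1$, $k\ge2$, and $0<\epsilon<1$, fix a $\delta$-grouping of $P$ with $m$ groups, and set
\begin{equation}
\omega_n(Q)\triangleq\ell^C\sqrt{m\bigl(m+\cE_n(Q)\bigr)}.
\end{equation}
\begin{enumerate}
\item The occupancy test satisfies $\alpha(\occ)\le\epsilon$ and, for every $Q$,
\begin{equation}\label{eq:ach}
-\ln\beta(\occ,Q)\ge\cE_n(Q)-\omega_n(Q).
\end{equation}
\item Let $\mathsf T$ be any test, possibly depending on $Q$, that uses $n'=\lfloor n/(1+\delta)\rfloor\ge1$ observations and satisfies $\alpha(\mathsf T)\le\epsilon$. Then there is a rearrangement $Q^\sigma$ of $Q$ such that
\begin{equation}\label{eq:conv}
-\ln\beta(\mathsf T,Q^\sigma)\le\cE_n(Q)+\omega_n(Q).
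\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

\begin{remark}
The remainder is negligible as soon as $\cE_n(Q)\gg m\ell^{2C}$. By \eqref{eq:m}, for every $P$ and every fixed $\delta>0$, it suffices that $\cE_n(Q)$ exceed a power of $\ell$. Thus, at the cost of a factor $1+\delta$ in the sample size, one test matches the exponent of every oracle that knows $Q$ up to a rearrangement. We have not tried to optimize $C$. For fixed $k$, the expansion \eqref{eq:HRK} has a sharper remainder.
\end{remark}

For uniform $P$, no observations are lost. Let $\beta_n^*(Q)$ be the infimum of $\beta(\mathsf T,Q)$ over all tests with $n$ observations and $\alpha(\mathsf T)\le\epsilon$ that are invariant under relabelings of the alphabet. For a convex $f$ with $f(1)=0$, an \emph{$f$-divergence test} accepts $P$ if $\sum_iP_if(N_i/(nP_i))$ is below a threshold, where $N_i$ is the number of occurrences of $i$ in $Z^n$.

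\begin{corollary}\label{cor:unif}
Let $P$ be uniform, $m=1$, and $\delta=0$. For all $n$, $k$, and $Q$, both $-\ln\beta^*_n(Q)$ and $-\ln\beta(\occ,Q)$ differ from $\cE_n(Q)$ by at most $\ell^C\sqrt{1+\cE_n(Q)}$. If $Q\ne P$, the same holds for an $f$-divergence test with type-I error at most $\epsilon$ and
\begin{equation}\label{eq:fopt}
f(u)=\ln\sum_{i=1}^kw_i\,\theta_i^{\,n(u-1)/k}
\end{equation}
where the probability vector $(w_i)$ is determined by the solution of \eqref{eq:Eintro}.
\end{corollary}
\begin{IEEEproof}
A label-invariant test has the same type-II error against all $Q^\sigma$, and $\occ$ is label-invariant. The first claim therefore follows from Theorem~\ref{thm:main}. The second is proved at the end of Section~\ref{sub:part1}.
\end{IEEEproof}

Hence, adapting the divergence as proposed in \cite{HRK} achieves, up to the remainder, all that any label-invariant test can achieve. Moreover, the occupancy test performs as well as all the adapted divergence tests at once.

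\subsection{Comparison with the Hoeffding Test}
For this subsection, let $P$ be uniform and let $\lambda=n/k$. Let $J$ be uniform on the alphabet, and let $F_Q^{-1}$ and $F_{\mathcal N}^{-1}$ be the quantile functions of $\ln\theta_J$ and of the standard Normal distribution. Define
\begin{equation}
\chi^2(Q)\triangleq\operatorname{Var}(\theta_J),\qquad \varrho(Q)\triangleq\int_0^1F_Q^{-1}(u)F_{\mathcal N}^{-1}(u)\,du.
\end{equation}
Let $f\colon[0,\infty)\to[0,\infty)$ be a fixed convex function that is twice continuously differentiable near $1$, with $f(1)=0$ and $f''(1)>0$. Let $\mathsf T^f_n$ be any $f$-divergence test with $\alpha(\mathsf T_n^f)\le\epsilon$. The choices $f=h$ and $f(u)=(u-1)^2$ give the tests of Hoeffding and Pearson.

\begin{proposition}\label{prop:regimes}
Fix $\epsilon$, $b>1$, and $v>0$. Let $n,k\to\infty$ so that $\min\{k,n^2/k\}$ grows faster than every power of $\ln n$. Let $Q$, which depends on $n$, satisfy $1/b\le\theta_i\le b$ for all $i$ and $\VKL(P\|Q)\ge v$.
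\begin{enumerate}
\item If $\lambda\to0$, then
\begin{equation}\label{eq:sparse}
-\ln\beta(\occ,Q)=\frac{n^2}{2k}\Bigl(\chi^2(Q)-\ln\bigl(1+\chi^2(Q)\bigr)+o(1)\Bigr).
\end{equation}
\item If $\lambda\to\lambda_0\in(0,\infty)$ and $f(u)/u\to\infty$ as $u\to\infty$, then there is a $c>0$ such that, for all large $n$,
\begin{equation}\label{eq:linear}
-\ln\beta(\mathsf T_n^f,Q)\le(1-c)\bigl(-\ln\beta(\occ,Q)\bigr).
\end{equation}
\item If $\lambda\to\infty$, then
\begin{align}
-\ln\beta(\occ,Q)&=n\KL(P\|Q)-\sqrt{nk}\,\bigl(\varrho(Q)+o(1)\bigr)\label{eq:dense}\\
-\ln\beta(\mathsf T_n^f,Q)&\le n\KL(P\|Q)-\sqrt{nk}\,\bigl(\sqrt{\VKL(P\|Q)}+o(1)\bigr)\label{eq:densef}
\end{align}
and $\varrho(Q)\le\sqrt{\VKL(P\|Q)}-c$ for some $c>0$ depending on $b$ and $v$.
\end{enumerate}
In all three parts, $\beta(\occ,Q)$ may be replaced by $\beta_n^*(Q)$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:regimes}.
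\end{IEEEproof}

The expression in \eqref{eq:sparse} has the form of the worst-case exponent in \cite{HM13}, and here it holds for each $Q$. Part~2 shows that Hoeffding's optimality theorem fails for his own test once $k$ is proportional to $n$. Part~3 identifies the avoidable part of the second term in \eqref{eq:HRK}: the order $\sqrt{nk}$ is necessary for label-invariant tests, but the constant is not.

For example, suppose that $\theta_i$ takes one value on a fraction $q$ of the symbols and another value on the rest. Then
\begin{equation}
\frac{\varrho(Q)}{\sqrt{\VKL(P\|Q)}}=\frac{\exp\{-F_{\mathcal N}^{-1}(q)^2/2\}}{\sqrt{2\pi q(1-q)}}.
\end{equation}
This ratio is about $0.80$ for $q=1/2$, about $0.27$ for $q=0.01$, and it tends to zero with $q$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Auxiliary Results}
We first consider a single group. Fix $1\le K\le k$, $\lambda\ge e^{-\ell}$, and $\theta_1,\ldots,\theta_K$ with $|\ln\theta_j|\le\ell$. These conditions hold for each group in Theorem~\ref{thm:main}. Write $\pi=\pi_\lambda$, $\cR=\cR_\lambda$, $\cE=\cE(\lambda,\bm\theta)$, and
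\begin{equation}
A_j(x)\triangleq\frac{\pi_{\lambda\theta_j}(x)}{\pi(x)}=\theta_j^xe^{-\lambda(\theta_j-1)}.
\end{equation}
For $g\in\mathbb R^K$ and a distribution $\nu$ on $\mathbb N_0$ with finite mean, define
\begin{equation}
\psi_g(x)\triangleq\ln\Biggl(\frac1K\sum_{j=1}^KA_j(x)e^{-g_j}\Biggr),\qquad
\Phi_\nu(g)\triangleq-K\ip{\nu}{\psi_g}-\sum_{j=1}^Kg_j,\qquad
S(\nu)\triangleq\sup_g\Phi_\nu(g).
\end{equation}
Each $\psi_g$ is convex in $x$.

\begin{lemma}\label{lem:dual}
The supremum $S(\nu)$ is attained. Fix a maximizer $g$, call $\psi=\psi_g$ the \emph{potential of $\nu$}, and set $\kappa_j(x)\triangleq K^{-1}A_j(x)e^{-\psi(x)-g_j}$. Then
\begin{equation}\label{eq:kappa}
\sum_j\kappa_j(x)=1,\qquad K\ip{\nu}{\kappa_j}=1,\qquad e^{\psi(y)-\psi(x)}=\sum_j\kappa_j(x)\theta_j^{y-x}.
\end{equation}
Moreover, $S(\pi)=\cE$, and the minimum in \eqref{eq:Edef} is attained by $\nu_j^*=K\pi\kappa_j$, where $\kappa_j$ belongs to $\nu=\pi$.
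\end{lemma}
\begin{IEEEproof}
The function $\Phi_\nu$ is unchanged when a constant is added to all $g_j$. On $\{\sum_jg_j=0\}$, it is at most $K\min_jg_j$ plus a constant, so it has a maximizer. The second identity in \eqref{eq:kappa} is the condition $\partial\Phi_\nu/\partial g_j=0$, and the other two follow from the definitions. For $\nu=\pi$, the $\nu_j^*$ are feasible in \eqref{eq:Edef}, and $\nu_j^*/\pi_{\lambda\theta_j}=e^{-\psi-g_j}$. Hence, for all feasible $\nu_1,\ldots,\nu_K$,
\[
\sum_j\KL(\nu_j\|\pi_{\lambda\theta_j})=\sum_j\KL(\nu_j\|\nu_j^*)-K\ip{\pi}{\psi}-\sum_jg_j=\sum_j\KL(\nu_j\|\nu_j^*)+S(\pi)
\]
which proves the last claim.
\end{IEEEproof}

The next lemma bounds the likelihood ratio of the mixture of all relabelings, with no remainder term.

\begin{lemma}\label{lem:perm}
If $x_1,\ldots,x_K$ has empirical distribution $\nu$, then
\begin{equation}
\frac1{K!}\sum_\sigma\prod_{i=1}^KA_{\sigma(i)}(x_i)\ge e^{-S(\nu)}
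\end{equation}
where the sum is over all permutations of $\{1,\ldots,K\}$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:kappa}, the matrix $[\kappa_j(x_i)]_{i,j}$ is doubly stochastic. Its permanent equals $K^{-K}e^{S(\nu)}\sum_\sigma\prod_iA_{\sigma(i)}(x_i)$. By the theorem of Egorychev and Falikman \cite{Ego81,Fal81}, every doubly stochastic $K\times K$ matrix has permanent at least $K!/K^K$.
\end{IEEEproof}

The main step is to show that typicality determines these quantities up to the square root of the exponent itself.

\begin{lemma}\label{lem:stab}
Let $\psi^*$ be the potential of $\pi$. For every $\lambda$-typical empirical distribution $\nu$ of $K$ points,
\begin{equation}\label{eq:stab}
K\,|\ip{\nu-\pi}{\psi^*}|\le\ell^C\sqrt{1+\cE}\qquad\text{and}\qquad S(\nu)\le\cE+\ell^C\sqrt{1+\cE}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:stab}.
\end{IEEEproof}

We now return to all $m$ groups. In the \emph{Poisson model with ratios $(\theta_i)$}, the $X_i$ are independent, and $X_i\sim\pi_{np_a\theta_i}$ for $i\in\cG_a$. We call the case $\theta_i\equiv1$ the \emph{Poisson null}. Let $\mathcal A$ be the event that $(X_i)_{i\in\cG_a}$ is $np_a$-typical for all $a$.

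\begin{lemma}\label{lem:typeI}
Under the Poisson null, $\Pr(\mathcal A^c)\le\epsilon(1-\epsilon)/(100\sqrt n)$.
\end{lemma}
\begin{IEEEproof}
For $\lambda\le n$, the set $\cR_\lambda$ has at most $4\sqrt{nL}+4L+1\le9L\sqrt n$ elements, so it contains at most $81nL^2$ nonempty intervals. The number of counts of a group that fall into a given interval is binomial. By \eqref{eq:chernoff} and the union bound,
\[
\Pr(\mathcal A^c)\le(2k+162\,mnL^2)e^{-L}\le164\,nkL^2e^{-L}.
\]
Since $L\ge40$, we have $164L^2e^{-L/2}\le1/100$. Furthermore, $e^{-L/2}\le(\epsilon(1-\epsilon)/(nk))^2$ by \eqref{eq:ell}.
\end{IEEEproof}

\subsection{Proof of Part 1 of Theorem~\ref{thm:main}}\label{sub:part1}
If the number of observations is drawn from $\pi_n$, then the counts $X_i$ formed by the occupancy test follow the Poisson model. Conditioning this number to equal $n$ recovers the actual experiment, and $\pi_n(n)\ge1/(e\sqrt n)$. So the probability of any event about $(X_i)$ is at most $e\sqrt n$ times its probability in the Poisson model. In particular, Lemma~\ref{lem:typeI} yields
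\begin{equation}\label{eq:alpha}
\alpha(\occ)\le\epsilon(1-\epsilon)/30.
\end{equation}

For group $a$, let $\cE_a$ be its exponent, let $\psi_a^*$ be the potential of $\pi_{np_a}$, and let $(g_i)_{i\in\cG_a}$ be the corresponding maximizer. By Lemma~\ref{lem:stab}, on $\mathcal A$ we have
\begin{equation}\label{eq:onA}
\sum_a\sum_{i\in\cG_a}\psi_a^*(X_i)\le t\triangleq\sum_a|\cG_a|\ip{\pi_{np_a}}{\psi_a^*}+\omega
\end{equation}
where, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:omega}
\omega\triangleq\ell^C\sum_a\sqrt{1+\cE_a}\le\ell^C\sqrt{m\bigl(m+\cE_n(Q)\bigr)}.
\end{equation}
The second identity in \eqref{eq:kappa} says that $\ip{\pi_{np_a\theta_i}}{e^{-\psi_a^*}}=e^{g_i}$. By Markov's inequality and independence, the event \eqref{eq:onA} thus has probability at most
\[
\exp\Bigl\{t+\sum_ig_i\Bigr\}=\exp\{-\cE_n(Q)+\omega\}
\]
in the Poisson model with ratios $(\theta_i)$. The additional factor $e\sqrt n$ is absorbed by increasing $C$. This proves \eqref{eq:ach}.

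For uniform $P$, consider the test that accepts $P$ exactly when \eqref{eq:onA} holds. Its acceptance region contains $\mathcal A$, so its type-I error is at most $\epsilon$, and we have just bounded its type-II error. It is the $f$-divergence test with $f(u)=\psi^*(\lambda u)-\psi^*(\lambda)$ and $\lambda=n/k$, which is \eqref{eq:fopt} with $w_i=\kappa_i(\lambda)$. As this test is label-invariant, Part~2 applies to it. This gives the second claim of Corollary~\ref{cor:unif}.

\subsection{Proof of Part 2 of Theorem~\ref{thm:main}}
We turn $\mathsf T$ into a test $\mathsf T'$ for the Poisson model. Given $(X_i)$, keep each of the $X_i$ occurrences of $i\in\cG_a$ independently with probability $n'P_i/(np_a)$, which is at most $1$. If exactly $n'$ occurrences remain, put them in random order and apply $\mathsf T$. Otherwise, reject.

Under the ratios $(\theta_{\sigma(i)})$, the retained counts are independent and Poisson with means $n'P_i\theta_{\sigma(i)}$. Given that their sum is $n'$, the resulting sequence is i.i.d.\ according to $Q^\sigma$. Hence, $\mathsf T'$ accepts with probability at most $\beta(\mathsf T,Q^\sigma)$.

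Under the Poisson null, $\mathsf T'$ accepts with probability at least $(1-\epsilon)\pi_{n'}(n')\ge(1-\epsilon)/(e\sqrt n)$. By Lemma~\ref{lem:typeI}, the probability that $\mathsf T'$ accepts and $\mathcal A$ occurs is at least $(1-\epsilon)/(2e\sqrt n)$.

Now draw $\sigma$ uniformly among the permutations that preserve the groups. The likelihood ratio of this mixture with respect to the Poisson null is the product, over the groups, of the averages in Lemma~\ref{lem:perm}. By Lemmas~\ref{lem:perm} and~\ref{lem:stab}, it is at least $\exp\{-\cE_n(Q)-\omega\}$ on $\mathcal A$, with $\omega$ as in \eqref{eq:omega}. Consequently,
\begin{equation}
\max_\sigma\beta(\mathsf T,Q^\sigma)\ge\frac{1-\epsilon}{2e\sqrt n}\exp\{-\cE_n(Q)-\omega\}.
\end{equation}
Taking logarithms and increasing $C$ proves \eqref{eq:conv}.

\section{Summary and Conclusions}\label{sec:concl}
We have obtained a version of Hoeffding's optimality theorem that holds for every alphabet size. The loss with respect to the Neyman-Pearson test splits into two parts. The first is the cost of not knowing which symbol carries which likelihood ratio. It is given by the transport problem \eqref{eq:Edef}, and it accounts for all of the polynomial dependence on $k$. The second is the cost of not knowing the likelihood ratios themselves, and it is at most the square root of the exponent, up to logarithmic factors. The occupancy test incurs only these two costs, whereas the Hoeffding test incurs a further one that grows with the alphabet.

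Our remainder depends on $\ln(1/Q_{\min})$ and on $\ln(1/\epsilon)$. Theorem~\ref{thm:main} therefore does not cover alternatives without full support, nor type-I errors that decay as fast as the type-II error. These cases, and the exact logarithmic factor in the remainder, are left open.

\appendices
\section{Proof of Lemma~\ref{lem:stab}}\label{app:stab}
Throughout, $\nu$ is either $\pi$ or a $\lambda$-typical empirical distribution of $K$ points, and $g$, $\psi$, and $\kappa_j$ belong to $\nu$ as in Lemma~\ref{lem:dual}. Set
\begin{equation}
\Gamma\triangleq1+\cE+S(\nu)^+,\qquad\tau(x)\triangleq\min\bigl\{\pi([0,x]),\,\pi([x+1,\infty))\bigr\}.
\end{equation}
The lemma will follow from the slope estimate
\begin{equation}\label{eq:slope}
\bigl(1+K\tau(x)\bigr)(1+\lambda)\,\nabla\psi(x)^2\lsim\Gamma,\quad x\in\mathbb N_0.
\end{equation}

We record two facts. First, $K\pi(\cR^c)\le2Ke^{-L}\le1$ by \eqref{eq:chernoff}. Hence, \eqref{eq:typ} holds for all intervals if $\sqrt L$ is replaced by $2\sqrt L$. For every interval $I$, this gives
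\begin{equation}\label{eq:int}
K|\nu(I)-\pi(I)|\lsim1+\sqrt{K\pi(I)},\qquad\text{and}\qquad\nu(I)\ge\tfrac14\pi(I)\ \text{ if }K\pi(I)\ge16L.
\end{equation}
Second,
\begin{equation}\label{eq:mills}
\tau(x)\le C(1+\sqrt\lambda)\min\{\pi(x),\pi(x+1)\}.
\end{equation}
Indeed, by log-concavity, $\pi([y,\infty))/\pi(y)$ is decreasing in $y$ and $\pi([0,y])/\pi(y)$ is increasing. At the mode $y=\lfloor\lambda\rfloor$, both are at most $1/\pi(\lfloor\lambda\rfloor)\le C(1+\sqrt\lambda)$. We use the first ratio with $y=x+1$ if $x\ge\lfloor\lambda\rfloor$, and the second with $y=x$ otherwise.

\subsection{Symbols with Extreme Likelihood Ratios}
Call $j$ \emph{heavy} if $\lambda(\sqrt{\theta_j}-1)^2>4L$, and \emph{light} otherwise. A distribution with mean $s$ has KL divergence at least $\mu h(s/\mu)\ge(\sqrt s-\sqrt\mu)^2$ from $\pi_\mu$. Let $s_j$ be the mean of the minimizer $\nu_j^*$ in \eqref{eq:Edef}. Since $\nu_j^*\le K\pi$, we have $\KL(\nu_j^*\|\pi)\le\ln K\le L$, so $|\sqrt{s_j}-\sqrt\lambda|\le\sqrt L$. For heavy $j$, it follows that
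\[
\KL(\nu_j^*\|\pi_{\lambda\theta_j})\ge\bigl(\sqrt{s_j}-\sqrt{\lambda\theta_j}\bigr)^2\ge\tfrac14\lambda(\sqrt{\theta_j}-1)^2.
\]
Define $H(x)\triangleq\sum_{j\text{ heavy}}\kappa_j(x)\lambda(\sqrt{\theta_j}-1)^2$. By \eqref{eq:kappa},
\begin{equation}\label{eq:heavy}
K\ip{\nu}{H}=\sum_{j\text{ heavy}}\lambda(\sqrt{\theta_j}-1)^2\le4\cE.
\end{equation}
Note also that
\begin{equation}\label{eq:light}
H(x)<1\quad\text{implies}\quad\sum_{j\text{ light}}\kappa_j(x)\ge\tfrac12.
\end{equation}
By \eqref{eq:kappa}, we have $|\nabla\psi|\le\max_j|\ln\theta_j|\le\ell$. By \eqref{eq:elem}, we have $\ln^2\theta_j\lsim(\sqrt{\theta_j}-1)^2$. Together with \eqref{eq:heavy}, this yields
\begin{equation}\label{eq:global}
(1+\lambda)\nabla\psi(x)^2\lsim1+\cE,\quad x\in\mathbb N_0.
\end{equation}

\subsection{An Energy Estimate}
Let $r_j(x)\triangleq e^{-\psi(x)-g_j}$, so that $\kappa_j=A_jr_j/K$, and define
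\begin{equation}
\bar A\triangleq\frac1K\sum_jA_j,\qquad U\triangleq\frac1K\sum_jA_j(\sqrt{r_j}-1)^2,\qquad \xi\triangleq\sum_j\kappa_j\ln r_j.
\end{equation}
Let $\cB$ be the interval of all $x$ with $K\pi([0,x])\ge1$ and $K\pi([x,\infty))\ge1$. We claim that
\begin{equation}\label{eq:energy}
K\sum_{x\in\cB}\nu(x)\bigl(U(x)+H(x)\bigr)\lsim\Gamma.
\end{equation}
In view of \eqref{eq:heavy}, only $U$ needs to be considered. By \eqref{eq:kappa}, we have $K\ip{\nu}{\xi}=S(\nu)$. The first inequality in \eqref{eq:elem} and Jensen's inequality give, respectively,
\begin{equation}\label{eq:xi}
\xi\ge U+1-\bar A\qquad\text{and}\qquad\xi\ge-\ln\bar A.
\end{equation}
If $\nu=\pi$, then \eqref{eq:energy} follows from the first of these, because $\ip{\pi}{\bar A}=1$.

Now let $\nu$ be typical. The complement $\cB^c$ is a union of two intervals, each of $\pi$-probability at most $1/K$. Thus, $K\nu(\cB^c)\lsim1$ by \eqref{eq:int}. For $x\in\cR$, we have
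\[
\ln\bar A(x)\le\sup_{\theta>0}\{x\ln\theta-\lambda(\theta-1)\}=\lambda h(x/\lambda)\lsim1
\]
by \eqref{eq:elem} and $\lambda\ge e^{-\ell}$. Using the first bound in \eqref{eq:xi} on $\cB$ and the second on $\cB^c$, we obtain
\begin{equation}\label{eq:en1}
K\sum_{x\in\cB}\nu(x)U(x)\le S(\nu)+\ell^C+K\sum_{x\in\cB}\nu(x)\bigl(\bar A(x)-1\bigr).
\end{equation}
If $\nu$ is replaced by $\pi$, the last term is at most $K\pi(\cB^c)\le2$. It remains to bound the error made by this replacement.

Since $\pi\bar A$ is a probability distribution and the KL divergence dominates the squared Hellinger distance,
\begin{equation}\label{eq:hell}
K\ip{\pi}{(\sqrt{\bar A}-1)^2}\le K\KL(\pi\|\pi\bar A)=\Phi_\pi(0)\le\cE.
\end{equation}
Consequently, $K\pi(\{|\bar A-1|>s\})\le\min\{K,\,C\cE/\min(s,s^2)\}$ for $s>0$. The function $\bar A$ is convex, so $\bar A(y)\ge\bar A(x)$ holds either for all $y\ge x$ or for all $y\le x$. For $x\in\cB$, each of these sets has probability at least $1/K$, and \eqref{eq:hell} gives $|\bar A(x)-1|\le M\triangleq(1+\sqrt{\cE})^2$.

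Again by convexity, the sets $\cB\cap\{\bar A>1+s\}$ and $\cB\cap\{\bar A<1-s\}$ are unions of at most two intervals. We apply \eqref{eq:int} to these intervals and integrate over $s$:
\begin{align*}
K\Bigl|\sum_{x\in\cB}\bigl(\nu(x)-\pi(x)\bigr)\bigl(\bar A(x)-1\bigr)\Bigr|
&\lsim\int_0^M\Bigl(1+\min\Bigl\{K,\frac{\cE}{\min(s,s^2)}\Bigr\}^{1/2}\Bigr)ds\\
&\le M+1+\sqrt{\cE}\ln K+2\sqrt{\cE M}\lsim1+\cE.
\end{align*}
Together with \eqref{eq:en1}, this proves \eqref{eq:energy}.

\subsection{Proof of \eqref{eq:slope}}
Let $x<y$ and $s=\psi(y)-\psi(x)$. Then $r_j(x)=e^sr_j(y)$ and $A_j(x)=\theta_j^{x-y}A_j(y)$. Since $(a-1)^2+(b-1)^2\ge\frac12(a-b)^2$, we obtain for all $p,q>0$ that
\begin{equation}\label{eq:pair}
pU(x)+qU(y)\ge\tfrac12(e^{s/2}-1)^2\sum_j\kappa_j(y)\min\{p\,\theta_j^{x-y},\,q\}.
\end{equation}
By \eqref{eq:global}, it suffices to prove \eqref{eq:slope} when $K\tau(x)\ge\ell^{C_1}$, where $C_1$ is a sufficiently large absolute constant. We distinguish two cases.

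\emph{Case 1: $\lambda\le L^4$.} Take $y=x+1$, $p=\pi(x)$, and $q=\pi(x+1)$ in \eqref{eq:pair}, and note that $p\ge q/\lambda$. Light $j$ satisfy $\lambda\theta_j\le(\sqrt\lambda+2\sqrt L)^2\lsim1$, so for them the minimum in \eqref{eq:pair} is $\gsim q$. If $H(x+1)<1$, then \eqref{eq:light}, \eqref{eq:elem}, and $|s|\le\ell$ yield $qs^2\lsim pU(x)+qU(x+1)$. If $H(x+1)\ge1$, then $s^2\le\ell^2H(x+1)$. In both cases,
\[
\pi(x+1)\nabla\psi(x)^2\lsim\pi(x)U(x)+\pi(x+1)\bigl(U(x+1)+H(x+1)\bigr).
\]
By \eqref{eq:mills} and the choice of $C_1$, both $K\pi(x)$ and $K\pi(x+1)$ are at least $16L$. Thus, $x$ and $x+1$ lie in $\cB$, and $\pi\le4\nu$ at these points. Now \eqref{eq:energy} gives $K\pi(x+1)\nabla\psi(x)^2\lsim\Gamma$. Since $\tau(x)\lsim\pi(x+1)$ and $1+\lambda\lsim1$, this is \eqref{eq:slope}.

\emph{Case 2: $\lambda>L^4$.} Let $w\triangleq\lfloor\sqrt\lambda/L\rfloor$. As $K\tau(x)\ge1$, the bound \eqref{eq:chernoff} shows that $x\in\cR$. For $|y-x|\le4w$, we therefore have $|\ln(\pi(y+1)/\pi(y))|\le C\sqrt{L/\lambda}$, so $\pi(y)$ is within a constant factor of $\pi(x)$. By \eqref{eq:mills}, every interval of $w$ such points has $\pi$-probability $\gsim\tau(x)$. Define the intervals
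\[
(I,I')\triangleq\begin{cases}\bigl([x,x+w),\ [x+2w,x+3w)\bigr),&\text{if }\nabla\psi(x)\ge0\\ \bigl((x-3w,x-2w],\ (x-w,x]\bigr),&\text{otherwise.}\end{cases}
\]
By the choice of $C_1$, they are contained in $\cB$, and \eqref{eq:int} gives $\nu(I),\nu(I')\gsim\tau(x)$. By \eqref{eq:energy}, there are then $x'\in I$ and $y'\in I'$ with
\begin{equation}\label{eq:goodpts}
U(x')+H(x')+U(y')+H(y')\lsim\frac{\Gamma}{K\tau(x)}.
\end{equation}
Set $d=y'-x'$ and $s=\psi(y')-\psi(x')$. We have $w\le d\le3w$, and $|s|\ge w|\nabla\psi(x)|$ because $\psi$ is convex.

The last identity in \eqref{eq:kappa}, used in both directions, and Jensen's inequality give
\[
d\sum_j\kappa_j(x')\ln\theta_j\le s\le d\sum_j\kappa_j(y')\ln\theta_j.
\]
For light $j$, we have $|\ln\theta_j|\le8\sqrt{L/\lambda}$ and hence $d|\ln\theta_j|\le4$. For heavy $j$, we use $d^2\ln^2\theta_j\lsim\lambda(\sqrt{\theta_j}-1)^2$. By the Cauchy-Schwarz inequality, it follows that
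\[
s^2\lsim1+H(x')+H(y').
\]
If $H(x')+H(y')\ge1$, this says that $s^2\lsim H(x')+H(y')$. Otherwise, $|s|\lsim1$. In that case, \eqref{eq:pair} with $p=q=1$, together with \eqref{eq:light} and \eqref{eq:elem}, yields $s^2\lsim U(x')+U(y')$. In both cases, \eqref{eq:goodpts} gives $K\tau(x)w^2\nabla\psi(x)^2\lsim\Gamma$. Since $1+\lambda\lsim w^2$, this is \eqref{eq:slope}.

\subsection{Proof of \eqref{eq:stab}}
Let $\nu$ be typical. Let $\psi$ be the potential of either $\pi$ or $\nu$, and let $\Gamma$ be the corresponding quantity in \eqref{eq:slope}. Summation by parts gives
\[
K\ip{\nu-\pi}{\psi}=\sum_x\nabla\psi(x)\,K(\nu-\pi)\bigl([x+1,\infty)\bigr).
\]
We apply \eqref{eq:int} to the less probable of $[0,x]$ and $[x+1,\infty)$. By \eqref{eq:slope}, each summand is then $\lsim\sqrt{\Gamma/(1+\lambda)}$ in absolute value. Since $|\cR|\lsim1+\sqrt\lambda$, the terms with $x\in\cR$ contribute $\lsim\sqrt\Gamma$.

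For the other terms, we use that $\nu$ is supported on $\cR$. With $X\sim\pi$, the Cauchy-Schwarz inequality and \eqref{eq:chernoff} give
\[
\sum_{x\notin\cR}K\bigl|(\nu-\pi)([x+1,\infty))\bigr|\le K\,\mathbb E\bigl[(\min\cR-X)^++(X-\max\cR)^+\bigr]\le2K\sqrt\lambda\,e^{-L/2}\le2\sqrt\lambda.
\]
By \eqref{eq:global}, these terms also contribute $\lsim\sqrt\Gamma$. Hence,
\begin{equation}\label{eq:dev}
K|\ip{\nu-\pi}{\psi}|\lsim\sqrt\Gamma.
\end{equation}
For the potential of $\pi$, we have $\Gamma=1+2\cE$, and \eqref{eq:dev} is the first claim. For the potential $\psi=\psi_g$ of $\nu$, we obtain
\[
S(\nu)=\Phi_\pi(g)-K\ip{\nu-\pi}{\psi}\le\cE+\ell^C\sqrt{1+\cE+S(\nu)^+}.
\]
Solving this quadratic inequality gives $S(\nu)\le\cE+\ell^{2C}+\ell^C\sqrt{1+2\cE}$, which is the second claim. This proves Lemma~\ref{lem:stab}.

\section{Proof of Proposition~\ref{prop:regimes}}\label{app:regimes}
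Here $K=k$, $\sum_j(\theta_j-1)=0$, and $\ell=O(\ln n)$. Constants may depend on $\epsilon$, $b$, $v$, $f$, and $\lambda_0$. We write $\cE=\cE_n(Q)$ and $\pi=\pi_\lambda$. The choice $\nu_j=\pi$ shows that $\cE\le n\KL(P\|Q)=O(n)$. We also have $\chi^2(Q)\ge v/b^2$. The test $\mathsf T^f_n$ accepts when $\sum_i\varphi(N_i)$ is below a threshold, where $\varphi(x)\triangleq\lambda f(x/\lambda)$. We use that, for a count vector with sum $n$, the multinomial probability is at least the probability in the Poisson model.

\subsection{Proof of Part 1}
Let $M_x=\frac1k\sum_j\theta_j^x\ge1$, so that $M_1=1$ and $M_2=1+\chi^2(Q)$. For small $\lambda$, the distributions given by $\nu_j(x)=\pi(x)\theta_j^x/M_x$ for $x\ge1$, with the remaining mass at $0$, are feasible in \eqref{eq:Edef}. Write $\KL(\nu_j\|\pi_{\lambda\theta_j})=\sum_x\pi_{\lambda\theta_j}(x)h(\nu_j(x)/\pi_{\lambda\theta_j}(x))$. The argument of $h$ is $1+O(\lambda^2)$ for $x=0$, and $e^{\lambda(\theta_j-1)}/M_x$ for $x\ge1$. The terms with $x\ne2$ thus contribute $O(\lambda^3)$, and
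\[
\cE\le\tfrac12k\lambda^2\bigl(M_2h(1/M_2)+O(\lambda)\bigr)=\frac{n^2}{2k}\bigl(M_2-1-\ln M_2+O(\lambda)\bigr).
\]
Conversely, \eqref{eq:hell} gives $\cE\ge k\KL(\pi\|\pi\bar A)\ge k\pi(2)\bar A(2)h(1/\bar A(2))$, where $\bar A(2)=M_2+O(\lambda)$. The two bounds agree, and \eqref{eq:sparse} follows from Corollary~\ref{cor:unif}.

\subsection{Proof of Part 2}
Under $P$, we have $\mathbb E[b^{2N_i}]\le e^{\lambda(b^2-1)}$. By Markov's inequality and \eqref{eq:alpha}, there is a count vector with sum $n$ that is accepted by $\mathsf T_n^f$ and whose empirical distribution $\nu_0$ is typical and satisfies $\sum_x\nu_0(x)b^{2x}\le C_0$. Here, $C_0$ depends only on $\epsilon$, $b$, and $\lambda_0$.

We perturb $\nu_0$. Let $\bm 1_x$ be the unit mass at $x$. For integers $a\ge1$ and $y\ge4$ and a small $\eta>0$, all independent of $n$, set
\[
\zeta\triangleq a(\bm1_0-2\cdot\bm1_1+\bm1_2)+(\bm1_1-\bm1_0)+(\bm1_{y-1}-\bm1_y),\qquad\nu\triangleq\nu_0+\frac{\lfloor\eta k\rfloor}{k}\zeta.
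\]
The measure $\zeta$ has zero mass and zero first moment, and $\nu_0(x)\to\pi_{\lambda_0}(x)>0$ for each $x$. So, if $\eta$ is small enough given $a$ and $y$, then $\nu$ is the empirical distribution of a count vector with sum $n$, and $\sum_x\nu(x)b^{2x}\le C_0+1$.

Let $g$, $\psi$, and $\kappa_j$ belong to $\nu$. Since $|\nabla\psi|\le\ln b$, we have $\kappa_j(x)\le b^{2x}\kappa_j(0)$. The identity $k\ip{\nu}{\kappa_j}=1$ then gives $\kappa_j(0)\ge1/(k(C_0+1))$. So the variance of $\theta_j$ under the weights $\kappa_j(0)$ is at least $\chi^2(Q)/(C_0+1)$. By \eqref{eq:kappa},
\[
\psi(0)-2\psi(1)+\psi(2)=\ln\frac{\sum_j\kappa_j(0)\theta_j^2}{\bigl(\sum_j\kappa_j(0)\theta_j\bigr)^2}\ge c_0
\]
where $c_0>0$ does not depend on $a$, $y$, or $\eta$. We choose $a$ so that $ac_0-2\ln b\ge1$, which ensures $\ip{\zeta}{\psi}\ge1$. Since $f$ is convex and superlinear, $\nabla\varphi(y-1)\to\infty$ as $y\to\infty$, uniformly for $\lambda$ near $\lambda_0$. We can therefore choose $y$ so that $\ip{\zeta}{\varphi}\le0$. Then $\mathsf T_n^f$ accepts all count vectors with empirical distribution $\nu$. Moreover, by Lemma~\ref{lem:stab},
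\[
S(\nu)=\Phi_{\nu_0}(g)-\lfloor\eta k\rfloor\ip{\zeta}{\psi}\le S(\nu_0)-\lfloor\eta k\rfloor\le\cE-\eta k+o(k).
\]

By \eqref{eq:typ} for singletons and \eqref{eq:elem}, we have $k\KL(\nu_0\|\pi)\lsim1$. As $\zeta$ has fixed finite support and $h(r)\le(r-1)^2$, it follows that $\KL(\nu\|\pi)\le C_2\eta^2+o(1)$, where $C_2$ depends on $a$ and $y$ but not on $\eta$. The support of $\nu$ has $O(L)$ points. By the method of types \cite[Th.~11.1.4]{CT}, the empirical distribution of the counts equals $\nu$ with probability at least $\exp\{-k\KL(\nu\|\pi)-o(k)\}$ under the Poisson null. By symmetry, the corresponding probability under the ratios $(\theta_i)$ equals this probability times the average in Lemma~\ref{lem:perm}. Hence,
\[
-\ln\beta(\mathsf T_n^f,Q)\le k\KL(\nu\|\pi)+S(\nu)+o(k)\le\cE-(\eta-C_2\eta^2)k+o(k).
\]
We take $\eta<1/(2C_2)$. Since $\cE=O(k)$ and $-\ln\beta(\occ,Q)=\cE+o(k)$, this proves \eqref{eq:linear}.

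\subsection{Proof of Part 3}
Feasible $\nu_1,\ldots,\nu_k$ in \eqref{eq:Edef} correspond to couplings of $X\sim\pi$ and the uniform index $J$, where $\nu_j$ is the distribution of $X$ given $J=j$. In these terms,
\[
\sum_j\KL(\nu_j\|\pi_{\lambda\theta_j})=n\KL(P\|Q)+kI(X;J)-k\,\mathbb E\bigl[(X-\lambda)\ln\theta_J\bigr].
\]
The mutual information $I(X;J)$ lies between $0$ and the entropy of $\pi$, which is $O(\ln\lambda)$. The expectation is largest for the quantile coupling. The quantile function of $(X-\lambda)/\sqrt\lambda$ converges to $F_{\mathcal N}^{-1}$ in $L^1$, and $|\ln\theta_J|\le\ln b$, so this largest value is $\sqrt\lambda(\varrho(Q)+o(1))$. Since $k\sqrt\lambda=\sqrt{nk}$ and $\ell^C\sqrt{1+\cE}=o(\sqrt{nk})$, Corollary~\ref{cor:unif} yields \eqref{eq:dense}.

Write $V=\VKL(P\|Q)$. The Cauchy-Schwarz inequality gives $\varrho(Q)\le\sqrt V$, with equality only if $\ln\theta_J$ is Normal. The distributions on $[-\ln b,\ln b]$ with variance at least $v$ form a weakly compact set, which contains no Normal distribution and on which $\varrho$ and $V$ are continuous. This gives the uniform gap.

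It remains to prove \eqref{eq:densef}. By \eqref{eq:alpha}, $\mathsf T_n^f$ accepts some typical count vector $(N_i)$. Since $L/k\to0$, the empirical distribution of its entries $(N_i-\lambda)/\sqrt\lambda$ converges to the standard Normal distribution. Furthermore, $\varphi\ge0$, and $\varphi(\lambda+z\sqrt\lambda)\to f''(1)z^2/2$ uniformly for bounded $z$. The threshold on $\sum_i\varphi(N_i)$ is therefore at least $k(f''(1)/2-o(1))$.

Fix $0<t<1$, and let $z_j=(\ln\theta_j+\KL(P\|Q))/\sqrt V$. These numbers are bounded and have mean $0$ and mean square $1$. Choose integers $x_j$ with sum $n$ and $|x_j-\lambda-t\sqrt\lambda z_j|\le1$. Then $\sum_j\varphi(x_j)=k(t^2f''(1)/2+o(1))$, so $(x_j)$ is accepted for large $n$. Since $\pi(x_j)\ge c/\sqrt\lambda$,
\[
\beta(\mathsf T_n^f,Q)\ge\prod_j\pi(x_j)\theta_j^{x_j}\ge\exp\bigl\{-n\KL(P\|Q)+t\sqrt{nkV}-O(k\ln\lambda)\bigr\}.
\]
As $k\ln\lambda=o(\sqrt{nk})$, letting $t\to1$ proves \eqref{eq:densef}. In each part, Corollary~\ref{cor:unif} gives the same estimates for $\beta_n^*(Q)$ as for $\beta(\occ,Q)$. This proves Proposition~\ref{prop:regimes}.

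\end{document}
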